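# Heavy-quarkonium-hadroproduction cross sections at high energy beyond the doubly-logarithmic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-energy logarithms $\ln(1/z)$, $z=M^2/\hat s$, in the total hadroproduction cross section of pseudo-scalar quarkonia have so far been resummed in the Doubly-Logarithmic Approximation (DLA). We obtain the complete Leading-Logarithmic (LL) series in closed form and the first Next-to-Leading-Logarithmic (NLL) results for this observable. One of the three independent combinations of partonic channels is resummed at NLL to all orders in $\alpha_s$. At NNLO, the constant term at $z\to0$ is computed in full for the quark-quark channels, and up to one common $n_f$-independent number for the $qg$ and $gg$ channels. The LL cross section is shown to be an average of the Born cross section over factorisation scales with a positive weight, which gives a matching to NLO and NNLO without interpolating functions. As a by-product, we find the all-order NLL relation between the $\overline{\rm MS}$ splitting functions $P_{gq}$ and $P_{gg}$.

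## 1 Introduction: quarkonium cross sections and their high-energy logarithms

The production of $\eta_c$ and $\eta_b$ mesons probes the gluon density at low scales and small momentum fractions. In collinear factorisation, the total cross section for a state of mass $M$ is

$$\sigma=\sum_{i,j}\int_{M^2/s}^1\frac{dz}{z}\,{\cal L}_{ij}(z,\mu_F)\,\hat\sigma_{ij}(z,\mu_F,\mu_R),\tag{1.1}$$

where ${\cal L}_{ij}$ is the luminosity built from momentum densities. At Born level, $\hat\sigma_{gg}=\sigma_0\,\delta(1-z)$. The NLO corrections [2] tend to constants at $z\to0$, and these can make eqn. (1.1) negative at collider energies [3]. The scale choice $\hat\mu_F=M/\sqrt e$ removes the constants [4], but not the logarithms which appear at higher orders.

Lansberg, Nefedov and Ozcelik [1] treated these logarithms with High-Energy Factorisation (HEF) [5, 6]. They resummed the DLA subset of the LL terms $\alpha_s^n\ln^{n-1}(1/z)$, matched it to NLO and found numerically that the instability disappears. They also predicted the NNLO term $\alpha_s^2\ln(1/z)$. The constant which accompanies it is an NLL term, and its size had to be assumed in their matching weights.

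Since then, the DLA has been applied to photoproduction [7], and the NLO impact factors for forward quarkonium production have been completed [8]. Hadronic cross sections have also been computed numerically at NNLO [9]. To our knowledge, however, no NLL term of $\hat\sigma_{ij}$ beyond NLO has been determined. In related problems such terms have been estimated by assuming that quark and gluon channels differ only by Casimir factors, as for the four-loop $P_{gq}$ in ref. [10].

The present paper has three results.

1. The violation of Casimir scaling between the $gg$, $qg$ and $qq$ channels is resummed at NLL to all orders, eqn. (3.9).
2. The NNLO constants are computed up to one number, eqns. (3.17)–(3.19).
3. The complete LL series is given in closed form, eqns. (2.1) and (2.4), and in a manifestly positive form suited to matching, eqn. (4.2).

We do not obtain the complete NLL resummation, and we present no numerical cross sections.

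The Mellin-space treatment of the LL series follows refs. [5, 6, 11]. The NLL calculation builds on the parton impact factors of refs. [12, 13]. It extracts an anomalous dimension from the cancellation of poles in dimensional regularisation, a method developed for $\gamma_{qg}$ in refs. [6, 14, 15].

Section 2 deals with the LL series, section 3 with the NLL terms and section 4 with the matching. We conclude in section 5. Three appendices contain the calculations used in section 3.

## 2 High-energy factorisation in the complete leading-logarithmic approximation

### 2.1 The resummed coefficient functions in closed form

Until section 4 we set $\mu_F=\mu_R=\mu$. We define

$$c_{ij}(N)=\int_0^1dz\,z^{N-1}\frac{\hat\sigma_{ij}}{\sigma_0},\qquad \hat\alpha_s=\frac{\alpha_sC_A}{\pi},\qquad \xi=\frac{\hat\alpha_s}{N},\qquad r=\frac{C_F}{C_A},\qquad L=\ln\frac{M^2}{\mu^2}.$$

A pole $N^{-k}$ corresponds to $\ln^{k-1}(1/z)/(k-1)!$. The LL terms are $\xi^n$ and the NLL terms are $N\xi^n$. The sign $\simeq$ means equality of the terms singular at $N=0$, to the stated accuracy.

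In the $\overline{\rm MS}$ scheme, LL HEF states that [1, 5, 6]

$$c_{gg}=E_2,\qquad c_{qg}=r(E_2-E_1),\qquad c_{qq}=r^2(E_2-2E_1+E_0),\tag{2.1}$$

$$E_2=R^2(\gamma)\,e^{2L\gamma}G(\gamma,\gamma),\qquad E_1=R(\gamma)\,e^{L\gamma}G(\gamma,0),\qquad E_0=G(0,0).$$

Here $\gamma=\xi+2\zeta_3\xi^4+\dots$ solves $\xi\chi(\gamma)=1$, with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The scheme factor is

$$R=\left[\frac{\Gamma(1-\gamma)\,\chi}{\Gamma(1+\gamma)(-\gamma\chi')}\right]^{1/2}\exp\left[\gamma\psi(1)+\int_0^\gamma d\gamma'\,\frac{\psi'(1)-\psi'(1-\gamma')}{\chi(\gamma')}\right]=1+\frac83\zeta_3\gamma^3-\frac34\zeta_4\gamma^4+\dots\tag{2.2}$$

The DLA amounts to $\gamma\to\xi$ and $R\to1$. The process enters through

$$G(\gamma_1,\gamma_2)=\gamma_1\gamma_2\int_0^\infty dt_1dt_2\;t_1^{\gamma_1-1}t_2^{\gamma_2-1}\,\langle f\rangle_\phi .\tag{2.3}$$

The $t_i$ are the gluon virtualities in units of $M^2$, $\phi$ is the angle between the gluon transverse momenta, and $f$ is the normalised off-shell cross section [1, 16].

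Let $u=1+t_1+t_2$ and $\gamma_{12}=\gamma_1+\gamma_2$. For the ${}^1S_0$ state, $f=2\sin^2\phi/u^2$. The Dirichlet integral

$$\int_0^\infty dt_1dt_2\;t_1^{a-1}t_2^{b-1}u^{-k}=\frac{\Gamma(a)\Gamma(b)\Gamma(k-a-b)}{\Gamma(k)}$$

then gives

$$G^{[^1S_0]}=\Gamma(1+\gamma_1)\,\Gamma(1+\gamma_2)\,\Gamma(2-\gamma_{12}).\tag{2.4}$$

The same integral gives the $P$-wave results:

| State | $\langle f\rangle_\phi$ | $G/G^{[^1S_0]}$ |
|---|---|---|
| ${}^3P_0$ | $[(u+2)^2+8t_1t_2]/(9u^4)$ | $1-(16\gamma_{12}-2\gamma_{12}^2-4\gamma_1\gamma_2)/27$ |
| ${}^3P_1$ | $(u^2-1)/(9u^4)$ | $\gamma_{12}(5-\gamma_{12})/54$ |
| ${}^3P_2$ | $[u^2+4u+1+8t_1t_2]/(6u^4)$ | $1-(17\gamma_{12}-\gamma_{12}^2-8\gamma_1\gamma_2)/36$ |

Expanded to second order, these four functions reproduce the corresponding entries of table 1 in ref. [1]. For ${}^1S_0$ at $\mu=M$, the series continues as

$$c_{gg}=1-2\xi+3\zeta_2\xi^2+\left(\frac{22}{3}\zeta_3-6\zeta_2\right)\xi^3+\left(\frac{57}{4}\zeta_4-\frac{56}{3}\zeta_3\right)\xi^4+\dots\tag{2.5}$$

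The N$^3$LO coefficient is $-1.05$, whereas the DLA gives $2\zeta_3-6\zeta_2=-7.47$.

### 2.2 The sign of the resummed coefficient functions at small $z$

For these four states and for every $\mu$, the LL coefficient functions are positive at sufficiently small $z$. To show this, write

$$\gamma=\xi\,\varphi(\gamma),\qquad \varphi=\gamma\chi=1+2\sum_{k\ge1}\zeta_{2k+1}\gamma^{2k+1}.$$

The series $\varphi$ is aperiodic and has non-negative coefficients. By the singular-inversion theorem (ref. [17], theorem VI.6), $\gamma(\xi)$ has a single dominant singularity. It is a square-root branch point at $\xi_0=1/(4\ln2)$, where $\gamma=1/2$. Moreover, $|\gamma|\le1/2$ for $|\xi|\le\xi_0$.

On the disc $|\gamma|\le1/2$, $\varphi$ has no zero, because $|\varphi-1|\le2\ln2-1<1$. The function $-\gamma^2\chi'=1-4\sum_k k\,\zeta_{2k+1}\gamma^{2k+1}$ vanishes at $\gamma=1/2$ and, by the triangle inequality, nowhere else on the disc. The only singularity of $R^2$ there is thus a simple pole at $1/2$, approached through positive values. The function $G(\gamma,\gamma)$ is analytic on the disc and positive at $1/2$. Therefore

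$$E_2\sim C\,(1-\xi/\xi_0)^{-1/2},\qquad C>0,$$

while $E_1$ has the weaker exponent $-1/4$. The coefficient of $\xi^n$ in $E_2$ then behaves as $C\xi_0^{-n}/\sqrt{\pi n}$ [17]. Summing the series in $z$-space gives

$$\hat\sigma_{gg}\sim\frac{\hat\sigma_{qg}}{r}\sim\frac{\hat\sigma_{qq}}{r^2}\sim\sigma_0\,C\sqrt{\frac{\omega_0}{\pi\ln(1/z)}}\;z^{-\omega_0}>0,\qquad\omega_0=4\hat\alpha_s\ln2 .\tag{2.6}$$

The factor $R$ is essential. If it is dropped while the full $\gamma$ is kept, the asymptotic sign of $\hat\sigma_{gg}$ is that of $dE_2/d\gamma$ at $1/2$. For ${}^1S_0$ this is the sign of $L+2-2\ln2$, which is negative for $\mu>eM/2$. This may contribute to the negative values found in appendix B of ref. [1], where $R$ was omitted.

## 3 Next-to-leading logarithms

From now on the state is $\eta_Q={}^1S_0^{[1]}$. We work in $4+2\epsilon$ dimensions with $n_f$ light flavours, and put $\kappa=n_f/N_c^3$. The superscript "b" marks quantities which still contain their collinear poles.

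### 3.1 Quark and gluon impact factors

Our input is the standard NLL factorisation of the BFKL approach [12, 18]. A parton $j$ which is far in rapidity from the produced system enters the cross section only through $(N-{\cal K})^{-1}\Phi_j$. The kernel ${\cal K}$ does not depend on $j$. The impact factor is

$$\Phi_j({\bf k})\propto\frac{\alpha_sC_j}{{\bf k}^2}\,[1+\delta_j({\bf k})],\qquad C_g=C_A,\quad C_q=C_F,$$

where $\delta_j$ is the one-loop correction.

We use the index $\Delta$ for the combination "gluon minus $1/r$ times quark", so that $\Phi_\Delta=\Phi_g-\Phi_q/r$. This combination vanishes at Born level. The NLO kernel, the NLO production vertex and the running of the coupling therefore drop out of it at NLL.

Let $\omega({\bf k})$ be the one-loop gluon trajectory. In appendix A we show that, exactly in $\epsilon$,

$$\delta_g-\delta_q=-2\omega\,\lambda(\epsilon),\qquad\lambda(\epsilon)=-\frac{2+3\epsilon}{12}\left(1+\frac{\kappa}{1+\epsilon}\right).\tag{3.1}$$

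Now let the LO kernel act on the Born impact factor $\Phi_g^{(0)}\propto1/{\bf k}^2$. The real part of the kernel produces the integral which defines $\omega$, and contributes $-4\omega$. The virtual part contributes $2\omega$ (ref. [12], eqns. (2.12) and (2.15)). Hence ${\cal K}\Phi_g^{(0)}=-2\omega\Phi_g^{(0)}$, which means that $\Phi_\Delta=\lambda\,{\cal K}\Phi^{(0)}_g$. It follows that

$$\frac1{N-{\cal K}}\,\Phi_\Delta=N\lambda\,\frac1{N-{\cal K}}\,\Phi_g^{(0)}-\lambda\,\Phi_g^{(0)}.\tag{3.2}$$

Apart from one regular term, the unsubtracted NLL series for $\Delta$ is thus $N\lambda(\epsilon)$ times the LL series for a gluon.

### 3.2 Subtraction of the collinear poles to all orders

Consider first a coefficient function $I_j$ with one incoming parton and Born values $I_g=1$, $I_q=0$. At LL it satisfies $I_q=r(I_g-1)$. Eqn. (3.2) gives

$$I^{\rm b}_\Delta=1+N\lambda\,(I_g^{\rm b}-1)+\alpha_s\rho,\tag{3.3}$$

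where $\alpha_s\rho$ is a one-loop term independent of $N$.

Collinear factorisation reads $I^{\rm b}_j=\sum_kI_kZ_{kj}$, with $dZ_{ij}/d\ln\mu^2=\sum_k\gamma_{ik}Z_{kj}$ in the singlet sector. At LL [6],

$$Z_{gg}=e^{S/\epsilon},\qquad Z_{gq}=r(Z_{gg}-1),\qquad S(\xi)=\int_0^\xi\frac{d\xi'}{\xi'}\,\gamma(\xi')=\xi+\frac{\zeta_3}{2}\xi^4+\dots,$$

together with $Z_{qg}=0$ and $Z_{qq}=1$. The quantities $y_g=Z_{g\Delta}-1$ and $y_q=Z_{q\Delta}+1/r$ therefore start at NLL. When acting on them, $d/d\ln\mu^2$ can be replaced by $\epsilon\,\xi\partial_\xi$.

At NLL, $\gamma_{qg}-\gamma_{qq}/r=\alpha_sn_f/(3\pi)$ [6], so $y_q$ is a pure one-loop term. The combination $Y=y_g+ry_q$ obeys

$$\epsilon\,\xi\partial_\xi Y=D+\gamma Y,\qquad D=\gamma_{gg}-\frac{\gamma_{gq}}{r}+r\,\frac{\alpha_sn_f}{3\pi}.\tag{3.4}$$

The factorisation formula becomes $I_\Delta^{\rm b}=I_\Delta+I_gY-ry_q$. Comparing it with eqn. (3.3), we obtain

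$$I_g\,U=I_\Delta-1+N\lambda-(\alpha_s\rho+ry_q),\qquad U\equiv N\lambda\,e^{S/\epsilon}-Y.\tag{3.5}$$

The function $U$ is finite at $\epsilon\to0$ at each order in $\xi$:

- At order $\xi^0$, it equals $N\lambda$.
- At order $\xi^1$, it equals $(\lambda\hat\alpha_s-D)/\epsilon$. This is finite because the LO splitting functions give $D=-\hat\alpha_s(1+\kappa)/6=\lambda(0)\hat\alpha_s$.
- At higher orders, the right-hand side of eqn. (3.5) contains only the finite function $I_\Delta$. Since $I_g=1+O(\xi)$ is also finite, the claim follows by induction.

Using $\xi\partial_\xi=\gamma\,\partial_S$, eqn. (3.4) turns into $\epsilon\,\partial_SU=U-D/\gamma$. We expand

$$U=N\sum_ku_k(\epsilon)\frac{S^k}{k!},\qquad \frac D\gamma=N\sum_kd_k\frac{S^k}{k!},$$

and find $u_k=d_k+\epsilon\,u_{k+1}$, with $u_0=\lambda$. All the $u_k$ are finite, and the $d_k$ do not depend on $\epsilon$. Iteration then gives $\lambda(\epsilon)=\sum_kd_k\epsilon^k$, so $D/(N\gamma)$ is the Borel transform of $\lambda$. From eqn. (3.1),

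$$D=N\gamma\,B(S),\qquad B(S)=-\frac1{12}\left[2+3S+\kappa\,(3-e^{-S})\right].\tag{3.6}$$

At $\epsilon=0$ we have $U=NB$, and eqn. (3.5) yields

$$I_g-I_q/r\simeq N\,B(S)\,I_g^{\rm LL}.\tag{3.7}$$

By linearity, this also holds when the Born term vanishes. Eqn. (3.6) expresses $\gamma_{gq}$ at NLL through $\gamma_{gg}$ to all orders. Its first terms are

$$\gamma_{gg}-\frac{\gamma_{gq}}r\simeq-\frac N{12}\left\{(3+\kappa)\xi^2-\frac\kappa2\xi^3+\left[4\zeta_3(1+\kappa)+\frac\kappa6\right]\xi^4+\left[\frac52\zeta_3(3+\kappa)-\frac\kappa{24}\right]\xi^5+\dots\right\}.\tag{3.8}$$

### 3.3 The all-order relation between the partonic channels

For hadroproduction we take the combination $\Delta$ on both sides, $c_{\Delta\Delta}=c_{gg}-2c_{qg}/r+c_{qq}/r^2$.

If the quarkonium is far in rapidity from both partons, two factors $\Phi_\Delta$ occur and the contribution is beyond NLL. If it lies in the fragmentation region of one parton, the other parton supplies one factor $\Phi_\Delta$. Only the Born $g\to\eta_Q$ impact factor is then needed. Likewise, counterterms with a factor $y$ on both sides are beyond NLL.

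Each side therefore contributes one copy of eqn. (3.7), with $I_j=c_{j\Delta}$. By eqn. (2.1), $I_g^{\rm LL}=E_1$. We conclude that, at NLL and to all orders in $\alpha_s$,

$$\boxed{\;c_{gg}-2\frac{C_A}{C_F}c_{qg}+\frac{C_A^2}{C_F^2}c_{qq}\simeq-\frac N6\left[2+3S+\kappa(3-e^{-S})\right]R(\gamma)\,e^{L\gamma}\,\Gamma(1+\gamma)\Gamma(2-\gamma).\;}\tag{3.9}$$

At $\mu=M$, the right-hand side reads in $z$-space

$$\hat\alpha_s^2\left[\frac12-\frac{\zeta_2}3+\kappa\left(\frac14-\frac{\zeta_2}3\right)\right]-\frac{\hat\alpha_s^3}{6}\ln\frac1z\left[\frac{16}3\zeta_3+\zeta_2+\kappa\left(\frac{16}3\zeta_3-\zeta_2+\frac23\right)\right]+\dots\tag{3.10}$$

### 3.4 The quark-quark channel at NNLO

The process $q(p_1)\,q'(p_2)\to q\,q'\,\eta_Q$ proceeds only through the fusion of two gluons with momenta $q_1$ and $q_2$. For $q\bar q$ and identical quarks, the additional contributions are power suppressed at $z\to0$. We set $M=1$. The $g^*g^*\eta_Q$ vertex is then proportional to $\varepsilon^{\mu\nu\rho\sigma}q_{1\rho}q_{2\sigma}/u$.

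Write $q_1=x_1p_1-zt_1p_2+k_1$, with $t_1=-q_1^2={\bf k}_1^2/(1-x_1)$, and similarly for $q_2$. With ${\bf p}={\bf k}_1+{\bf k}_2$, the mass-shell condition is

$$x_1x_2/z=1+{\bf p}^2+x_1t_1+x_2t_2-zt_1t_2 .$$

The factor $1/u^2$ suppresses large $t_i$ by a power, so $x_1x_2=O(z)$. We divide the phase space at $x_1=\sqrt z$.

For $x_1>\sqrt z$ we have $x_2\to0$, and the second quark current is proportional to $p_2^\nu$. Let $W^\mu=\varepsilon^{\mu\nu\rho\sigma}p_{2\nu}q_{1\rho}q_{2\sigma}$. At leading power, the trace over the first quark line gives

$$4(p_1\cdot W)^2-t_1W^2=\frac{t_1t_2}{4z^2}\left[4(1-x_1)\sin^2\phi+(1+2\epsilon)x_1^2\right].$$

The gluon propagators give $(t_1t_2)^{-2}$. After the $x_2$ integration, the phase space is proportional to $(1-x_1)^\epsilon(t_1t_2)^\epsilon\,dt_1dt_2\,dx_1/x_1$. The double-collinear limit fixes the normalisation, and we obtain

$$\frac{d\hat\sigma^{\rm b}_{qq}}{\sigma_0}=b_\epsilon^2\,\frac{dt_1dt_2}{(t_1t_2)^{1-\epsilon}u^2}\,\frac{dx_1}{x_1}(1-x_1)^\epsilon\left\langle(1-x_1)\,w+\frac{1+\epsilon}2x_1^2\right\rangle_\phi .\tag{3.11}$$

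Here $w=\sin^2\phi/\langle\sin^2\phi\rangle_\phi$, with $\langle\sin^2\phi\rangle_\phi=(1+2\epsilon)/(2+2\epsilon)$. The coupling factors are $b=\alpha_sC_F/\pi$ and $b_\epsilon=b\,n_\epsilon e^{L\epsilon}$, with $n_\epsilon=e^{-\epsilon\gamma_E}/\Gamma(1+\epsilon)$.

The other region gives the same expression with $1\leftrightarrow2$ and $x_2>\sqrt z\,(1+{\bf p}^2)$. We introduce

$$P(N,\epsilon)=\int_0^1dx\,x^{N-1}(1-x)^\epsilon\left[1-x+\frac{1+\epsilon}2x^2\right]=\frac1N+P_0+O(N),\qquad P_0=-\frac34+\epsilon\left(\frac78-\zeta_2\right)+O(\epsilon^2).$$

The two $x$ integrals add up to $2P_0-\langle w\ln[z(1+{\bf p}^2)]\rangle_\phi$, where now ${\bf p}^2=t_1+t_2+2\sqrt{t_1t_2}\cos\phi$. Let $G_N$ be the integral (2.3) with $f=w\,u^{-2}(1+{\bf p}^2)^{-N}$. In Mellin space we then have

$$c_{qq}^{\rm b}\simeq\left[\frac{b_\epsilon P(N,\epsilon)}{\epsilon}\right]^2G_N(\epsilon,\epsilon),\qquad c_{qg}^{\rm b}=\frac{b_\epsilon P(N,\epsilon)}{\epsilon}\,G_N(\epsilon,0).\tag{3.12}$$

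The second formula is the NLO result, obtained in the same way with $t_2=0$. It is exact in $N$, because in that case $x_1=z(1+t_1)$.

With $Z_{gq}=bP(N,0)/\epsilon$ and $\ell=L-1$, the subtracted NLO coefficient is

$$c^{\rm NLO}_{qg}=c_{qg}^{\rm b}-Z_{gq}=b\left[\frac\ell N+\frac{15}8-2\zeta_2-\frac34\ell+O(N)\right].\tag{3.13}$$

Here we used $G_N(\epsilon,0)=\Gamma(1+\epsilon)\Gamma(2+N-\epsilon)/\Gamma(2+N)$. At NNLO, the subtraction is $c_{qq}=c^{\rm b}_{qq}-2Z_{gq}c^{\rm b}_{qg}+Z_{gq}^2$. Completing the square and letting $\epsilon\to0$ gives

$$c_{qq}\simeq\left(c_{qg}^{\rm NLO}\right)^2+b^2P^2(N,0)\,\left.\frac{\partial^2\ln G_N}{\partial\gamma_1\partial\gamma_2}\right|_{\gamma_i=0}.\tag{3.14}$$

The derivative is evaluated in appendix B:

$$\left.\frac{\partial^2\ln G_N}{\partial\gamma_1\partial\gamma_2}\right|_{\gamma_i=0}=\zeta_2-1+N\left(\frac{19}2-\frac32\zeta_2-\frac32\zeta_3-8\ln2\right)+O(N^2).\tag{3.15}$$

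### 3.5 Small-$z$ hard-scattering coefficients at NNLO

We write the NNLO terms at $z\to0$ as

$$\hat\sigma_{ij}^{(2)}\to\sigma_0\left(\frac{\alpha_s}\pi\right)^2\left[C_{ij}\ln\frac1z+K_{ij}\right].\tag{3.16}$$

The double pole of eqn. (3.14) gives $C_{qq}=C_F^2(\ell^2+\zeta_2-1)$, in agreement with ref. [1]. Its simple pole gives

$$\boxed{\;K_{qq}=C_F^2\left[11-3\zeta_2-\frac32\zeta_3-8\ln2+\left(\frac{15}4-4\zeta_2\right)\ell-\frac32\ell^2\right].\;}\tag{3.17}$$

For the other channels, let $h(\gamma)=e^{L\gamma}G(\gamma,0)=1+h_1\gamma+h_2\gamma^2+\dots$, so that $h_1=\ell$ and $h_2=\zeta_2+(\ell^2-1)/2$. Appendix C and eqn. (3.9) give, respectively,

$$K_{qg}=C_F\left[X+n_f\left(\frac{h_2}3-\frac{5h_1}9+\frac{14}{27}\right)\right],\tag{3.18}$$

$$K_{gg}=2\frac{C_A}{C_F}K_{qg}-\frac{C_A^2}{C_F^2}K_{qq}-\frac{C_A^2}6\left[2h_2+3h_1+\kappa\left(2h_2+h_1-\frac12\right)\right].\tag{3.19}$$

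The quantity $X$ does not depend on $n_f$, and its scale dependence is fixed by the renormalisation group. We have not computed its value, which requires integrating the gluon-initiated NLO impact factor of ref. [8]. For $N_c=3$ and $\mu=M$,

$$K_{qq}=0.083,\qquad K_{qg}=\tfrac43X+2.163\,n_f,\qquad K_{gg}=6X-0.855+9.635\,n_f .$$

### 3.6 Comparison with fixed-order results

Eqns. (3.6) and (3.7), and the $n_f$ term in eqn. (3.18), depend on the process only through its LL series. They can therefore be tested against independent multi-loop calculations. In this subsection the expansion parameter is $a_s=\alpha_s/(4\pi)$.

**Splitting functions.** Eqn. (3.8) implies

$$x\left(P_{gg}-P_{gq}/r\right)\to-a_s^2\left(4C_A^2+\frac{4n_f}{3N_c}\right)-\frac83n_f\,a_s^3\ln x+\dots$$

Both terms agree with the two- and three-loop results [19]. The exact four-loop functions have just appeared [20]. They offer a further test, which we have not carried out.

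**Unpolarised gluon transverse-momentum distribution.** For its matching coefficients, $h_1=h_2=0$. We predict that the $n_f$ term of $xI^{(2)}_{gq}$ tends to $\frac{224}{27}C_Fn_f=11.0617\,n_f$, and that $x(I_{gg}^{(2)}-I_{gq}^{(2)}/r)\to2n_f/(3N_c)$. Ref. [21] finds

$$xI_{gq}^{(2)}\to11.0617\,n_f-44.3476,\qquad xI_{gg}^{(2)}\to25.1111\,n_f-99.7822,$$

which confirms both predictions.

**Linearly polarised gluon distribution.** Here the LL series is $\xi+\xi^2+\xi^3+\dots$ Eqn. (3.7) predicts

$$x\left(I'_{gg}-I'_{gq}/r\right)\to-a_s^2\left(\frac{20}3C_A^2+\frac{4n_f}{N_c}\right)+a_s^3\left(\frac{80}3C_A^3+O(n_f)\right)\ln x .$$

This agrees with the NNLO and N$^3$LO results of ref. [22].

## 4 Matching by an average over factorisation scales

By the Dirichlet integral, eqn. (2.4) is the moment function of a probability density:

$$G(\gamma_1,\gamma_2)=\left\langle t_1^{\gamma_1}t_2^{\gamma_2}\right\rangle,\qquad\langle\,\cdots\rangle\equiv\int_0^\infty\frac{6\,dt_1dt_2}{(1+t_1+t_2)^4}\,(\cdots).\tag{4.1}$$

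Let $g$ and $\Sigma$ be the moments of the gluon and singlet-quark densities at the scale $\mu$, and define

$$\tilde g(Q)=R(\gamma)\,(Q^2/\mu^2)^\gamma\,(g+r\Sigma)-r\Sigma .$$

This is the gluon density evolved at LL to the scale $Q$ in the $Q_0$ scheme [23], which differs from $\overline{\rm MS}$ at order $\alpha_s^3$. Eqn. (2.1) gives

$$c_{gg}\,g^2+2c_{qg}\,g\Sigma+c_{qq}\,\Sigma^2=E_2(g+r\Sigma)^2-2E_1\,r\Sigma\,(g+r\Sigma)+r^2\Sigma^2=\left\langle\tilde g(M\sqrt{t_1})\,\tilde g(M\sqrt{t_2})\right\rangle .$$

Let $\sigma_{\rm LO}(\mu_1,\mu_2)$ be the Born cross section with the two gluon densities taken at separate scales. Inverting the Mellin transform, we find

$$\sigma_{\rm LL}=\left\langle\sigma_{\rm LO}(M\sqrt{t_1},M\sqrt{t_2})\right\rangle.\tag{4.2}$$

Expressing the resummation through the evolution of the densities is the approach of ref. [24]. What is special to $\eta_Q$ is that the weight is positive. Hence $\sigma_{\rm LL}$ is non-negative at every energy whenever the gluon density is. It also contains no $\mu_F$, so no mismatch with the evolution of the densities can arise.

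Derivatives of $\ln G$ give the cumulants of $\ln t_i$. The mean is $-1$, the variance is $2\zeta_2-1$ and the covariance is $\zeta_2-1$. In particular, the scale $\hat\mu_F=M/\sqrt e$ of ref. [4] is the geometric mean of the scales in eqn. (4.2).

Each derivative $\partial_i=\partial/\partial\ln\mu_i^2$ of $\sigma_{\rm LO}$ costs one power of $\alpha_s$. Expanding eqn. (4.2) about $\hat\mu_F$ thus identifies the terms which are already in the fixed-order results. Subtracting them, we obtain

$$\sigma_{\rm NLO+LL}=\sigma_{\rm LL}+\left[\sigma_{\rm NLO}-\sigma_{\rm LO}\right]_{\hat\mu_F},\tag{4.3}$$

$$\sigma_{\rm NNLO+LL}=\sigma_{\rm LL}+\left[\sigma_{\rm NNLO}-\left\{1+\left(\zeta_2-\tfrac12\right)(\partial_1^2+\partial_2^2)+(\zeta_2-1)\,\partial_1\partial_2\right\}\sigma_{\rm LO}\right]_{\hat\mu_F},\tag{4.4}$$

where the second derivatives are truncated at order $\alpha_s^2$. These formulae have the stated fixed-order accuracy at all $z$, and the square brackets contain no LL term. With resummed $Q_0$-scheme densities they contain the complete LL series. With NLO or NNLO densities their LL content reduces to the DLA.

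The positivity statement concerns $\sigma_{\rm LL}$, not the square brackets. In addition, the average includes scales below the lowest scale $\mu_0$ at which the densities are known, with a weight $1-(1+\mu_0^2/M^2)^{-2}$ for each hadron. Freezing the densities there preserves positivity and amounts to a power correction. For $\mu_0=1.3$ GeV, the weight is 4% for $\eta_b$ but 29% for $\eta_c$.

## 5 Conclusions and outlook

We have extended the high-energy resummation of $\eta_Q$ hadroproduction from the DLA to the complete LL series, and have shown that the resummed term is positive for a positive gluon density. At NLL, eqn. (3.9) determines the $gg$ channel from the $qg$ and $qq$ channels to all orders. At NNLO, the high-energy limit of the quark-quark channels is now complete, and the other two channels share one unknown number.

That number can be obtained from the impact factor of ref. [8], or from the $qg$ channel of the NNLO calculations [9]. Eqns. (3.17) and (3.19) would then give two analytic tests of those calculations at small $z$. A complete NLL resummation also requires the NLO vertex for $\eta_Q$ production by two Reggeised gluons.

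## A The difference of the impact factors

The real corrections are given in eqns. (4.2), (5.4) and (5.7) of ref. [12]. Let the emitted parton have momentum fraction $x$ and transverse momentum ${\bf q}$, and put $\bar x=1-x$. After partial fractioning, the corrections are combinations of

$$\frac{{\bf k}^2}{{\bf q}^2({\bf q}-{\bf k})^2},\qquad\frac{\bar x^2\,{\bf k}^2}{({\bf q}-{\bf k})^2({\bf q}-x{\bf k})^2},\qquad\frac{x^2\,{\bf k}^2}{{\bf q}^2({\bf q}-x{\bf k})^2}.$$

The ${\bf q}$ integral of the first structure defines $\omega$. By a shift and a rescaling, the other two give the same integral times $\bar x^{2\epsilon}$ and $x^{2\epsilon}$. Therefore

$$\delta_q^{\rm real}=-2\omega\int dx\left[\frac1x-1+\frac{1+\epsilon}2x\right]\left[1+\bar x^{2\epsilon}-\frac{x^{2\epsilon}}{N_c^2}\right],$$

$$\delta_g^{\rm real}=-2\omega\int dx\left\{\left[\frac1x-1+\frac{x\bar x}2\right]\left[1+\bar x^{2\epsilon}+x^{2\epsilon}\right]+\frac{n_f}{4N_c}\left[1-\frac{2x\bar x}{1+\epsilon}\right]\left[x^{2\epsilon}+\bar x^{2\epsilon}-\frac1{N_c^2}\right]\right\}.$$

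We have used the symmetry $x\leftrightarrow\bar x$ of the two-gluon state. The rapidity divergence at $x\to0$ and its subtraction are the same for both partons. For $\epsilon>0$, the difference is therefore a convergent integral over $0<x<1$:

$$\begin{aligned}\frac{\delta_g^{\rm real}-\delta_q^{\rm real}}\omega={}&\frac{2+3\epsilon}6\left(1+\frac\kappa{1+\epsilon}\right)\\&-\frac1\epsilon+\frac5{2(1+2\epsilon)}-\frac1{(1+\epsilon)(3+2\epsilon)}-\frac1{N_c^2}\left[\frac12+\frac1{\epsilon(1+2\epsilon)}\right]\\&-\frac{n_f}{N_c}\left[\frac1{1+2\epsilon}-\frac1{(1+\epsilon)^2(3+2\epsilon)}\right].\end{aligned}\tag{A.1}$$

The virtual corrections are twice the one-loop helicity-conserving parton–Reggeon vertices, which are known exactly in $\epsilon$ [13, 18, 25]. The helicity-flip part of the gluon vertex is traceless and does not interfere with the Born term. With $\Psi=\psi(1)+\psi(1-\epsilon)-2\psi(1+\epsilon)$ and $T=(1+2\epsilon)(3+2\epsilon)$,

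$$\frac{\delta_g^{\rm virt}}\omega=\frac2\epsilon+\Psi-\frac{9(1+\epsilon)^2+2}{2(1+\epsilon)T}+\frac{n_f}{N_c}\,\frac{(1+\epsilon)^3+\epsilon^2}{(1+\epsilon)^2T},$$

$$\frac{\delta_q^{\rm virt}}\omega=\frac1\epsilon+\Psi+\frac{2+\epsilon}{2T}-\frac1{N_c^2}\left[\frac12+\frac1{\epsilon(1+2\epsilon)}\right]-\frac{n_f}{N_c}\,\frac{1+\epsilon}T .$$

Their difference cancels the last two lines of eqn. (A.1) exactly, owing to the identities

$$5(1+\epsilon)(3+2\epsilon)-2(1+2\epsilon)=9(1+\epsilon)^2+2+(2+\epsilon)(1+\epsilon),$$

$$(1+\epsilon)^2(3+2\epsilon)-(1+2\epsilon)=2(1+\epsilon)^3+\epsilon^2 .$$

The remaining first line is eqn. (3.1). Its pole and finite part agree with eqns. (4.9) and (5.11) of ref. [12].

## B The transverse-momentum integral in the quark-quark channel

Write $1+{\bf p}^2=u\,(1+v\cos\phi)$, with $v=2\sqrt{t_1t_2}/u<1$. Then

$$G_N=\frac{\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(2+N-\gamma_{12})}{\Gamma(2+N)}-N\gamma_1\gamma_2\left[J+O(\gamma_i,\epsilon)\right]+O(N^2),$$

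$$J=\int_0^\infty\frac{dt_1dt_2}{t_1t_2\,u^2}\left\langle2\sin^2\phi\,\ln(1+v\cos\phi)\right\rangle_\phi .$$

We expand the logarithm. The odd powers average to zero. The even powers all have the same sign, so they can be integrated term by term. We use

$$\left\langle2\sin^2\phi\,(2\cos\phi)^{2n}\right\rangle_\phi=\frac{(2n)!}{n!\,(n+1)!},\qquad\int_0^\infty dt_1dt_2\,\frac{(t_1t_2)^{n-1}}{u^{2n+2}}=\frac{[(n-1)!]^2}{(2n+1)!},$$

and obtain

$$-2J=\sum_{n\ge1}\frac1{n^3(n+1)(2n+1)}=\sum_{n\ge1}\left[\frac1{n^3}-\frac3{n^2}+\frac7n+\frac1{n+1}-\frac{16}{2n+1}\right]=\zeta_3-3\zeta_2+15-16\ln2 .$$

The mixed derivative of $\ln G_N$ at the origin is $\psi'(2+N)-NJ+O(N^2)$. With $\psi'(2)=\zeta_2-1$ and $\psi''(2)=2-2\zeta_3$, this is eqn. (3.15).

## C Light-quark loops in the quark-gluon channel

Because $\eta_Q$ is a colour singlet, the only light-quark loop in $qg\to q\eta_Q$ at one loop is the self-energy of the exchanged gluon. Let $a=\alpha_s/(2\pi)$ and $\beta=-n_f/3$. The loop multiplies the propagator by

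$$1-\frac{a\beta}\epsilon\,\Pi\,(te^L)^\epsilon,\qquad\Pi=n_\epsilon\left(1-\frac53\epsilon+\frac{28}9\epsilon^2\right)+O(\epsilon^3).$$

Each of the three powers of the coupling is renormalised by $1+a\beta/\epsilon$. One of these factors cancels against $Z_{gg}$ on the gluon side. By eqn. (3.12), the remaining $n_f$ terms singular at $N=0$ are

$$\frac{2a^2\beta C_F}N\,\frac{n_\epsilon}{\epsilon^2}\left[2h(\epsilon)-\Pi\,h(2\epsilon)\right].$$

At $\mu_R=\mu_F$, the NLO coefficient $c_{gg}$ has no $n_f$ term [2]. The only further subtraction is thus the two-loop part of $Z_{gq}$. The $n_f$ term of $xP_{gq}$ at two loops tends to $-\frac{20}9C_Fn_fa^2$, so this counterterm is

$$\frac{2a^2\beta C_F}N\left[\frac1{\epsilon^2}+\frac5{3\epsilon}\right].$$

The poles cancel in the difference, which leaves

$$c_{qg}\big|_{n_f}\simeq\frac{2a^2\beta C_F}N\left[-2h_2+\frac{10}3h_1-\frac{28}9\right].$$

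This is the $n_f$ term of eqn. (3.18).
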